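\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\cal F}}
\newcommand{\PP}{{\cal P}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}{Question}

\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\qed\medskip}

\title{Counting with an Unlimited Forklift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a fork stack a block of several items can be pushed or popped in one
operation. Albert and Atkinson proved that the permutations it sorts have
an algebraic generating function if the pushes or the pops are bounded in
size, and asked whether a bound is needed. We show that it is not: the
generating function for the unlimited fork stack is algebraic of degree
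four. Its equation is one case of an explicit system which covers every
pair of bounds and gives the asymptotics in all cases. We also prove that
algebraicity persists for all finitely based subclasses, for all subsets
definable in monadic second order logic, and for fork stacks which can work
a bounded distance below the top.
\end{abstract}

\section{Introduction}

Knuth \cite{Knu} showed that the permutations which one stack can sort are
counted by the Catalan numbers, and the corresponding count has since been
sought for many other data structures. The usual obstacle is ambiguity. It
is generally easy to count the ways of operating a machine, but many of
them may sort the same permutation, and we must choose just one of these in
a manner which still allows counting.

The {\em fork stack} was introduced by Albert and Atkinson \cite{AA}. Boxes
numbered $1$ to $n$ stand in an input stack. One forklift carries loads of
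boxes from the top of the input to the top of a working stack, and a second
carries loads from the top of the working stack to the top of an output
stack. A load keeps its order while it is carried. The input is sorted if
the output finally reads $12\cdots n$ from the top down. Here is a sorting
of $3142$, in which the first load has two boxes.
\[
\begin{array}{r|r|r}
\mbox{Input} & \mbox{Working} & \mbox{Output} \\ \hline
3142 & & \\
42 & 31 & \\
2 & 431 & \\
2 & 31 & 4 \\
2 & 1 & 34 \\
 & 21 & 34 \\
 & 1 & 234 \\
 & & 1234
\end{array}
\]

Let $\F(s,t)$ be the class of permutations which can be sorted when the
first forklift carries at most $s$ boxes and the second at most $t$. The
main enumerative theorem of \cite{AA} is that $\F(s,t)$ has an algebraic
generating function provided that at least one of $s$ and $t$ is finite.
The proof constructs a deterministic push-down automaton which accepts one
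sorting procedure for each permutation. Explicit equations are given there
for $\F(1,t)$ and $\F(2,2)$. The paper ends by asking whether
$\F(\infty,\infty)$ has an algebraic generating function, and to our
knowledge this question has remained open.

We answer it affirmatively. The generating function $f$ of
$\F(\infty,\infty)$ satisfies
\[
xM^2-(1-x)M+(1-2x)f=0,
\]
where
\[
M=(2-x)f-1+\left(\frac{2x^2}{1-2x}+\frac{2x^3}{(1-x)^3}\right)f(f-1),
\]
and the growth rate of the class is approximately $6.471$. This is a
special case of Theorem \ref{SYSTEM}, which gives explicit equations for
every $\F(s,t)$. Theorem \ref{ASYMP} gives the asymptotic form of the
coefficients for all these classes.

In the last section we give a second and independent proof of algebraicity,
which is less explicit but much more general (Theorem \ref{GENERAL}). The
permitted load sizes may be any ultimately periodic sets, the forklifts may
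reach a bounded distance into the working stack, and we may count only
those sortable permutations which have some prescribed monadic second order
property. When every load is a single box these machines are the
generalised stacks of Atkinson \cite{Atk}, for which Vatter
\cite[Question 5.12]{Vat} asks about algebraicity, so that question is
covered too. Vatter reports recent work, not all of it public, on several
problems in his collection, and we make no claim of priority for this
special case.

\section{Definitions and formalities}

Stacks are written from top to bottom, and $[m]=\{1,\ldots,m\}$. Until the
last section we fix $1\le s,t\le\infty$. As in \cite{AA}, a push of $k$
boxes is written $\sigma[k]$ and a pop of $k$ boxes $\tau[k]$, with
$\sigma=\sigma[1]$ and $\tau=\tau[1]$.

An {\em operation sequence} is a word in these symbols, possibly empty,
which can be carried out from an empty working stack and leaves it empty.
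Its {\em size} is the number of boxes it moves. It sorts exactly one
permutation, and two sequences are {\em equivalent} if they sort the same
one. A sequence is {\em admissible} if its pushes have size at most $s$ and
its pops have size at most $t$. It is {\em primitive} if it is non-empty
and the working stack is empty only at the start and the finish. Every
operation sequence is uniquely a concatenation of primitive ones. A
{\em factor} of a word is a subword of consecutive symbols.

The {\em profile} of an operation sequence is the Dyck word obtained by
writing $U^k$ for $\sigma[k]$ and $D^k$ for $\tau[k]$. A {\em peak} is a
push followed immediately by a pop, and a sequence is {\em reduced} if all
its peaks are $\sigma\tau$.

A permutation $g$ of a finite linearly ordered set determines a finest
partition of that set into $g$-invariant intervals. These intervals are the
{\em components} of $g$, and $g$ is {\em indecomposable} if there is only
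one. We regard a composition $A=(a_1,\ldots,a_k)$ of $m$ as a partition of
$[m]$ into successive intervals, its {\em blocks}. A {\em cut} of $A$ is an
integer $c$ with $0\le c\le m$ such that $[c]$ is a union of blocks. We
write $R_A$ for the involution of $[m]$ which reverses each block.

\section{Canonical operation sequences}

The purpose of this section is to select one admissible sequence for each
member of $\F(s,t)$. There are three steps:
\begin{itemize}
\item we pass to reduced sequences, which fixes the profile;
\item we show that the remaining ambiguity is confined to certain
configurations, which we call frames;
\item we determine which frames have the same effect, and count those which
must be discarded.
\end{itemize}
This plan is due to Albert and Atkinson. So are Lemmas \ref{REDUCE} and
\ref{CLASSIFY} and the substance of Proposition \ref{LOCAL}; our prime
frames are their rise-fall subsequences. Since the exact count depends on
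all the details we give full proofs, and for Proposition \ref{LOCAL} we use
a different argument, based on the involutions $R_A$.

\begin{lemma}\label{REDUCE}
Every admissible sequence is equivalent to an admissible reduced sequence.
Equivalent reduced sequences have the same profile.
\end{lemma}

\begin{proof}
Replace a peak $\sigma[a]\tau[b]$ by $\sigma[b]\tau[b]\sigma[a-b]$ if
$a>b$, by $\tau[b-a]\sigma[a]\tau[a]$ if $a<b$, and by $\sigma^a\tau^a$ if
$a=b>1$. These moves preserve equivalence and admissibility. The first two
decrease the area under the profile, and the third keeps the profile and
increases the number of operations. So the process ends, with a reduced
sequence.

Now let a reduced sequence sort a permutation $\pi$ of length $n$, and take
a proper prefix of its profile, with $i$ letters $U$ and $j$ letters $D$.
If the next letter is $D$, it belongs to the pop which delivers box $n-j$,
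so $n-j$ is among the first $i$ entries of $\pi$. If the next letter is
$U$, then the next peak pushes and pops box $n-j$, which is therefore not
among the first $i$ entries. Thus $\pi$ determines the profile.
\end{proof}

\begin{lemma}\label{CUTS}
Let $A$ and $B$ be compositions of $m$, and let $J$ be the interval between
two consecutive common cuts. Either $J$ is a block of both $A$ and $B$, and
$R_BR_A$ fixes it pointwise, or $J$ is a component of $R_BR_A$ with at
least two elements.
\end{lemma}

\begin{proof}
The set $[c]$ is invariant under $R_BR_A$ if and only if
$R_A([c])=R_B([c])$. If $c$ is a cut of $A$ then $R_A([c])=[c]$. Otherwise
$c$ and $c+1$ lie in one block $[p,q]$ of $A$, and
\[
R_A([c])=[p-1]\cup[p+q-c,\,q].
\]
This set is not $[c]$, and it determines both $p$, the least number missing
from it, and $q$, its greatest element. Hence $[c]$ is invariant exactly
when $c$ is a common cut, or $c$ and $c+1$ lie in a block common to $A$ and
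$B$. A common block inside $J$ must be all of $J$, and the lemma follows.
\end{proof}

\begin{definition}
A {\em frame} of size $m\ge1$ is a pair of compositions
$A=(a_1,\ldots,a_k)$ and $B=(b_1,\ldots,b_l)$ of $m$. Its {\em product} is
$R_BR_A$. It is {\em prime} if the only common cuts are $0$ and $m$, and
{\em admissible} if all $a_i\le s$ and all $b_j\le t$. An {\em occurrence}
of the frame in an operation sequence is a factor
\[
\sigma[a_1]\cdots\sigma[a_k]\;\beta\;\tau[b_l]\cdots\tau[b_1]
\]
in which $\beta$, the {\em interior}, is an operation sequence. The
{\em operations} of the occurrence are the $k+l$ displayed ones.
\end{definition}

Number the levels filled by these $k$ pushes $1,\ldots,m$ from the bottom.
The $i$th of the $m$ boxes in the input goes to level $R_A(i)$, and the box
at level $v$ finishes in position $R_B(v)$ among these boxes in the output.
So replacing a frame by another with the same product gives an equivalent
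sequence. By Lemma \ref{CUTS}, a prime frame has an indecomposable product
unless it is $((m),(m))$ with $m\ge2$, whose product is the identity.

We need two further observations.
\begin{enumerate}
\item[(a)] {\em Different occurrences of prime frames have no operation in
common.} Indeed, join a push to a pop whenever they handle a common box.
The operations of an occurrence of a prime frame form a connected component
of this graph, since any two adjacent levels share a push or a pop.
\item[(b)] {\em In a reduced sequence, a prime frame of size $m\ge2$ has a
non-empty interior.} Otherwise $a_k=b_l=1$, and $m-1$ is a common cut.
\end{enumerate}

\begin{proposition}\label{LOCAL}
Let $\alpha\ne\alpha'$ be equivalent sequences with the same profile. Then
there are two different frames with the same product, one occurring in
$\alpha$ and the other in $\alpha'$.
\end{proposition}

\begin{proof}
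Match the letters of the profile as parentheses, and call a matched pair an
{\em arch}. An arch records the filling and subsequent vacating of one
level of the working stack, so it corresponds to one box. The set of arches
has two linear orders, by the position of the $U$ and by the position of
the $D$. The pushes of $\alpha$ give a partition $X$ into intervals of the
$U$-order, and the pops give a partition $Y$ into intervals of the
$D$-order. Let $R_X$ and $R_Y$ reverse the blocks of these partitions, and
define $X'$ and $Y'$ from $\alpha'$ in the same way.

The input position of the box at an arch $v$ is the rank of $R_X(v)$ in the
$U$-order. Its output position, counted from the bottom, is the rank of
$R_Y(v)$ in the $D$-order. So equivalence means that
$R_YR_X=R_{Y'}R_{X'}$, and we may put
\[
g=R_{X'}R_X=R_{Y'}R_Y .
\]
As $\alpha\ne\alpha'$, the permutation $g$ is not the identity.

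Say that two arches are in the same {\em band} if their $U$'s lie in one
run of $U$'s and their $D$'s lie in one run of $D$'s. A band consists of
consecutively nested arches. It is an interval in both orders, and the two
orders are opposite on it. The first expression for $g$ shows that it
preserves each maximal run of $U$'s, and the second that it preserves each
maximal run of $D$'s. Hence $g$ preserves every band. It follows that the
components of $g$ lie within bands, and are the same for both orders.

Let $J$ be a component of $g$ with at least two elements. By Lemma
\ref{CUTS}, applied in each order, $J$ is a union of blocks in each of $X$,
$X'$, $Y$ and $Y'$. Since $J$ is an interval of a band, the restrictions of
$X$ and $Y$ to $J$ form a frame occurring in $\alpha$, and those of $X'$
and $Y'$ form a frame occurring in $\alpha'$. The products agree because
$R_YR_X=R_{Y'}R_{X'}$, and the frames differ because $g$ is not the
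identity on $J$.
\end{proof}

For each indecomposable permutation which is the product of an admissible
prime frame, choose one such frame and call it {\em standard}. All other
admissible prime frames are {\em redundant}. The frame of size $1$ is
standard. An operation sequence is {\em canonical} if it is admissible and
reduced and no redundant frame occurs in it.

\begin{proposition}\label{CANON}
Every member of $\F(s,t)$ is sorted by exactly one canonical sequence.
\end{proposition}

\begin{proof}
Start with an admissible reduced sequence which sorts the permutation. If a
redundant frame occurs, replace it by the standard frame with the same
product or, if it is $((m),(m))$, by $m$ nested frames of size $1$. By (b)
the peaks are unaffected. The new operations belong to standard frames, so
by (a) any redundant occurrence in the new sequence uses only old
operations, and it was then an occurrence in the old sequence too. The
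number of redundant occurrences has therefore fallen, and eventually we
reach a canonical sequence.

Any frame occurring in a canonical sequence splits at its common cuts into
nested prime frames. These also occur, so they are standard. Their products
are indecomposable, and so are the restrictions of the whole product to its
components. Thus the frame is determined by its product. Uniqueness now
follows from Lemma \ref{REDUCE} and Proposition \ref{LOCAL}.
\end{proof}

It remains to count the redundant frames. Call a prime frame $(A,B)$ of
size $m$ {\em short} if $A$ and $B$ each have at most two parts, and
{\em long} otherwise. For a short frame let $a$ and $b$ be the cuts of $A$
and $B$ strictly between $0$ and $m$, taking the value $0$ when there is no
such cut. Modulo $m$ we have $R_A(i)\equiv a+1-i$ and $R_B(i)\equiv b+1-i$.
So the product is the rotation $i\mapsto i+b-a$.

\begin{lemma}\label{CLASSIFY}
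The only pairs of different prime frames which have the same product, and
are not both short, are the pairs $(C,(m))$ and $((m),C')$, where $C$ is a
composition of $m$ with at least three parts and $C'$ is its reverse.
\end{lemma}

\begin{proof}
These pairs do have equal products, since $R_{(m)}R_C=R_{C'}R_{(m)}$.

Let $(A,B)$ be a long prime frame with product $h$. The cuts of $A$ and $B$
together divide $[m]$ into at least three intervals, which we call
{\em cells}. Call $R_A(1),\ldots,R_A(m)$ the $A$-list, and define the
$B$-list similarly. Then $h(i)$ is the position in the $B$-list of the
$i$th term of the $A$-list. So $h(i+1)=h(i)+1$ exactly when terms $i$ and
$i+1$ of the $A$-list are also successive terms of the $B$-list.

Two successive terms of a list are either $v+1,v$ from a single block, or
the least element $v$ of a block followed by the greatest element $v'$ of
the next. A pair of the first kind is in both lists exactly when it lies in
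a cell. If a pair of the second kind were in both lists, then $v-1$ and
$v'$ would be common cuts, so that $v=1$, $v'=m$, and the frame would be
short. Hence the cells correspond to the maximal runs of $h$ in which each
value exceeds the previous one by $1$. A rotation has at most two such
runs, so $h$ is not the product of a short frame.

Let $w$ be the word in letters ${\sf a}$ and ${\sf b}$ which records, in
increasing order, whether each cut between cells belongs to $A$ or to $B$.
Contracting each run of $h$ to a point gives the product $h_w$ of the frame
with word $w$ whose cells are single points. We claim that $h_w$ determines
whether $w$ is constant, and determines $w$ if it is not.

If $w$ is constant then $h_w$ is decreasing, and $h_w(1)=h_w^{-1}(1)$. If
$w$ begins ${\sf a}^j{\sf b}$ with $j\ge1$, then $h_w(1)=j+1$ and
$h_w^{-1}(1)\ge j+2$. If it begins ${\sf b}^j{\sf a}$ the roles of $h_w$
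and $h_w^{-1}$ are exchanged. So we can tell whether $w$ is constant, and
if it is not we can find its first letter. Let $w'$ be the rest of $w$. The
element $1$ heads the $A$-list if the first letter is ${\sf a}$, and the
$B$-list if it is ${\sf b}$. Deleting it from both lists gives the lists
for $w'$, so $h_{w'}$ is known. If $w'$ is not constant it is determined by
induction. If it is constant, its letter is the opposite of the first
letter of $w$. This proves the claim.

Once $w$ is given we know the order of the cells in the $A$-list, and the
run lengths of $h$ then give their sizes. So $h$ and $w$ determine the
frame. The only possible coincidences are therefore between the two
constant words, and these give the stated pairs.
\end{proof}

\begin{proposition}\label{ECOUNT}
Let $\mu=\min(s,t)$. The generating function for redundant frames, counted
by size, is
\begin{equation}\label{EDEF}
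\begin{split}
E={}&\sum_{2\le m\le\mu}\bigl(2^{m-1}+(m-1)(m-2)\bigr)x^m\\
&+\sum_{\mu<m\le2\mu}
\bigl(p_mq_m-\min(p_m,q_m)-\min(m,\,p_m+q_m-1)+1\bigr)x^m,
\end{split}
\end{equation}
where $p_m=\min(m,2s+1-m)$ and $q_m=\min(m,2t+1-m)$. If $\mu=\infty$ the
first sum is infinite and the second is empty.
\end{proposition}

\begin{proof}
Let $m\ge2$. The frame $((m),(m))$ is admissible, and hence redundant,
exactly when $m\le\mu$. Both members of a pair in Lemma \ref{CLASSIFY} are
admissible exactly when $m\le\mu$, and there are $2^{m-1}-m$ such pairs.

The remaining redundancy is among the short frames with $a\ne b$, none of
which is admissible if $m>2\mu$. Let $m\le2\mu$. The admissible values of
$a$ are all $m$ residues if $m\le s$, and are $m-s,\ldots,s$ otherwise.
They form an arc of $p_m$ residues modulo $m$. Likewise the values of $b$
form an arc of $q_m$ residues, and one of these arcs contains the other. So
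there are $p_mq_m-\min(p_m,q_m)$ pairs with $a\ne b$, and they give
$\min(m,p_m+q_m-1)-1$ different residues $b-a$. Each such residue has one
standard frame, and the other frames are redundant. For $m\le\mu$ their
number is $(m-1)^2$, and the total is then
$1+(2^{m-1}-m)+(m-1)^2=2^{m-1}+(m-1)(m-2)$.
\end{proof}

\section{Enumeration of $\F(s,t)$}

We count canonical sequences without using an automaton. The idea is to
remove the boxes which stay at the bottom of the working stack from the
first operation to the last. All that has to be remembered afterwards is
how much capacity those two operations have left, and if the capacity is
unlimited there is nothing to remember. We use the convention
$\infty-k=\infty$.

\begin{theorem}\label{SYSTEM}
Let $1\le s,t\le\infty$ and let $E$ be given by (\ref{EDEF}). The
generating function $f$ of $\F(s,t)$, including the empty permutation, is
determined by the equations
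\begin{align}
f&=1+f\bigl(x+P_{s,t}-(f-1)E\bigr),\label{FEQ}\\
P_{i,j}&=\sum_{k=1}^{\min(i,j)}x^k
\bigl(f\,(1+P_{i-k,t})(1+P_{s,j-k})-1\bigr),\label{PEQ}
\end{align}
for $i\le s$ and $j\le t$, where $P_{0,t}=P_{s,0}=0$.
\end{theorem}

Only the series $P_{s-k,t}$ and $P_{s,t-k}$ with $k\ge0$ are needed, so the
system is finite in every case. There are $s+t-1$ of these if $s$ and $t$
are finite, $\min(s,t)$ if just one is finite, and one if neither is.

\medskip

\begin{proof}
Call a sequence {\em good} if it is admissible, reduced, primitive and
different from $\sigma\tau$, and no proper factor of it is an occurrence of
a redundant frame. Let $P_{i,j}$ count by size the good sequences whose
first push has size at most $i$ and whose last pop has size at most $j$.

By (a) and (b), a good sequence which is not canonical consists of a
uniquely determined redundant frame with a non-empty canonical interior.
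Conversely every such sequence is good, because by (a) any other occurrence
of a prime frame lies in the interior. By Proposition \ref{CANON} these
sequences are counted by $(f-1)E$. So the primitive canonical sequences,
$\sigma\tau$ included, are counted by $x+P_{s,t}-(f-1)E$. A concatenation
of primitive sequences is canonical exactly when each of them is, and this
gives (\ref{FEQ}).

Now let $\alpha$ be any primitive sequence, and suppose that its first push
and its last pop have $k$ boxes in common. The bottom box is one of them,
so $k\ge1$, and these boxes fill the lowest $k$ levels throughout. Delete
them, discarding any operation which becomes empty, and write the result as
a concatenation of primitive sequences. Let $\lambda$ be the first of these
if part of the first push survives, and let $\lambda$ be empty otherwise.
Let $\lambda'$ be the last if part of the last pop survives, and empty
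otherwise. One primitive sequence cannot serve as both, since then the
first push and last pop would share a further box. So the result has the
form
\[
\lambda\,\beta\,\lambda'
\]
for some operation sequence $\beta$.

Conversely, take any $k\ge1$, any operation sequence $\beta$, and any
$\lambda$ and $\lambda'$ which are primitive or empty. Enlarge the first
push of $\lambda$ by $k$, or prefix $\sigma[k]$ if $\lambda$ is empty, and
treat the last pop of $\lambda'$ similarly. This produces a primitive
sequence, and the two constructions are mutually inverse.

A primitive reduced sequence other than $\sigma\tau$ begins with two pushes
and ends with two pops, so enlarging its first or last operation changes no
peak. Hence $\alpha$ is reduced and different from $\sigma\tau$ if and only
if $\lambda$, $\beta$ and $\lambda'$ are reduced, they are not all empty,
and neither $\lambda$ nor $\lambda'$ is $\sigma\tau$.

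An occurrence of a frame is a primitive factor, and a proper primitive
factor of a primitive sequence contains neither its first nor its last
operation. Hence the proper primitive factors of $\alpha$ are exactly the
primitive factors of $\beta$ and the proper primitive factors of $\lambda$
and $\lambda'$.

It follows that $\alpha$ is counted by $P_{i,j}$ if and only if
$k\le\min(i,j)$, $\beta$ is canonical, $\lambda$ is empty or counted by
$P_{i-k,t}$, $\lambda'$ is empty or counted by $P_{s,j-k}$, and the three
are not all empty. This is (\ref{PEQ}). Since $E$ and the right side of
(\ref{PEQ}) are multiples of $x$, the equations determine all the
coefficients recursively.
\end{proof}

The cases computed in \cite{AA} provide a check. If $s=1$ then $E=0$ and
$P_{1,j}=x(f-1)+xfP_{1,j-1}$, so that
\[
f=1+xf+(f-1)\sum_{j=1}^t(xf)^j .
\]
If $s=t=2$ then $E=2x^2$ and $1+P_{1,2}=1+P_{2,1}=(1-x)/(1-xf)$, so that
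\[
(f-1)(1+x^2f)(1-xf)^2=x(1-x)^2f^2 .
\]
The first is the equation of \cite{AA} for $\F(1,t)$, and the second
expands to the quartic which was obtained there from the automaton for
$\F(2,2)$.

\section{The unlimited case, and asymptotics}

We can now answer the question of Albert and Atkinson.

\begin{theorem}\label{QUARTIC}
The generating function $f$ of $\F(\infty,\infty)$ is algebraic of degree
exactly four over $\mathbb{Q}(x)$. It is the unique power series satisfying
\begin{equation}\label{QEQ}
xM^2-(1-x)M+(1-2x)f=0,
\end{equation}
where
\[
M=(2-x)f-1+Ef(f-1),\qquad E=\frac{2x^2}{1-2x}+\frac{2x^3}{(1-x)^3}.
\]
\end{theorem}

\begin{proof}
Summing (\ref{EDEF}) gives the value of $E$. Put $P=P_{\infty,\infty}$.
Equation (\ref{FEQ}) says that $f(1+P)=M$, and (\ref{PEQ}) says that
\[
P=\frac{x}{1-x}\bigl(f(1+P)^2-1\bigr).
\]
Multiplying by $(1-x)f$ gives $(1-x)(M-f)=x(M^2-f)$, which is (\ref{QEQ}).
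At $x=0$ the left side of (\ref{QEQ}) is $1-f$, so the power series
solution is unique.

As a polynomial in $f$, the left side of (\ref{QEQ}) is a quartic. Its
coefficients lie in the localisation of $\mathbb{Z}[x]$ at the ideal
$(5,x-2)$, and its leading coefficient $xE^2$ is a unit there. By Gauss's
lemma it suffices to prove irreducibility modulo $5$ with $x=2$. Then
$E=3$, and putting $f=z+3$ turns the quartic into $3(z^4+4z^2+4z+2)$. This
has no root modulo $5$. A factorisation $(z^2+az+b)(z^2-az+c)$ of the monic
quartic requires $b+c=4+a^2$, $a(c-b)=4$ and $bc=2$. The first two
equations give $bc=1$ if $a^2=1$ and $bc=0$ if $a^2=4$, so there is none.
\end{proof}

The coefficients of $f$, starting from length $0$, are
\[
1,\ 1,\ 2,\ 6,\ 24,\ 119,\ 649,\ 3620,\ 20243,\ 113545,\ \ldots
\]
According to \cite{AA} there are one minimal unsortable permutation of
length five and $45$ of length six. A permutation of length five is
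involved in $26$ permutations of length six, so this gives $120-1=119$ and
$720-26-45=649$, in agreement with the theorem.

For the asymptotics we use the smooth implicit function theorem
\cite[Theorem VII.3]{FS} in the following form. Let $G(x,u)$ be a power
series with non-negative coefficients which is divisible by $x$ and is not
linear in $u$. Let $u(x)$ be the power series solution of $u=G(x,u)$, and
suppose that its coefficients of positive degree are all positive. If
$G=u$ and $G_u=1$ at a point $(\rho,u_0)$ which has positive coordinates
and is interior to the domain of convergence of $G$, then
\begin{equation}\label{SMOOTH}
[x^n]\,u(x)\sim
\sqrt{\frac{\rho\,G_x(\rho,u_0)}{2\pi\,G_{uu}(\rho,u_0)}}\;
\rho^{-n}n^{-3/2}.
\end{equation}

\begin{theorem}\label{ASYMP}
For all $1\le s,t\le\infty$ there are positive constants $C(s,t)$ and
$\gamma(s,t)$ such that the number of permutations of length $n$ in
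$\F(s,t)$ is asymptotic to $C(s,t)\,\gamma(s,t)^n\,n^{-3/2}$.
\end{theorem}

\begin{proof}
Replace $f$ by $1+u$ in (\ref{PEQ}), where $u$ is a new variable. This
gives a finite system ${\bf P}=H(x,u,{\bf P})$ with non-negative
coefficients, in the unknowns $P_{s-k,t}$ and $P_{s,t-k}$ whose indices are
positive. It is polynomial in $u$ and ${\bf P}$, and analytic for $|x|<1$.
Its solution has $P_{i,j}(x,0)=0$, and by induction on the degree in $x$
the coefficients of $P_{i,j}$ are non-decreasing in $i$ and $j$. Put
\[
G(x,u)=(1+u)\bigl(x+P_{s,t}(x,u)-uE(x)\bigr),
\]
so that $u(x)=f(x)-1$ satisfies $u=G(x,u)$.

The coefficient $K_{i,j}$ of $u$ in $P_{i,j}$ satisfies
\[
K_{i,j}=\sum_{k=1}^{\min(i,j)}x^k(1+K_{i-k,t}+K_{s,j-k}).
\]
The generating function for admissible prime frames with $a_1\le i$ and
$b_1\le j$ satisfies the same recurrence, as we see by removing the lowest
$k=\min(a_1,b_1)$ levels. Hence $K_{s,t}-E$ counts the standard frames.
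Therefore $G$ has non-negative coefficients, and these are at least the
coefficients of $x(1+u)^2$.

Let $\rho$ be the radius of convergence of $u(x)$. It is positive, because
there are at most $16^n$ operation sequences of size $n$. For $0<x<\rho$ we
have $u(x)\ge x(1+u(x))^2$, so $\rho\le1/4$ and $u_0=u(\rho)$ is finite. In
the same range $u'=G_x+G_uu'$ shows that $G_u(x,u(x))<1$. By monotone
convergence,
\[
G(\rho,u_0)=u_0\qquad\mbox{and}\qquad G_u(\rho,u_0)\le1 .
\]

Now $E(\rho)$ is finite and $P_{i,j}\le G+uE$ coefficientwise. So ${\bf P}$
and ${\bf v}=\partial{\bf P}/\partial u$ are finite at $(\rho,u_0)$. At
that point ${\bf v}=H_u+J{\bf v}$, where $J=\partial H/\partial{\bf P}$ is
non-negative and every entry of $H_u$ is positive. Thus ${\bf v}$ is
positive and $J{\bf v}<{\bf v}$ in every entry, so $J$ has spectral radius
less than $1$. By the implicit function theorem ${\bf P}(z\rho,zu_0)$
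continues analytically through $z=1$, and by Pringsheim's theorem it
converges for some $z>1$. Hence $(\rho,u_0)$ is interior to the domain of
convergence of $G$.

If $G_u(\rho,u_0)<1$, then $u(x)$ would continue analytically through
$\rho$, contrary to Pringsheim's theorem. So $G_u(\rho,u_0)=1$, and
(\ref{SMOOTH}) applies.
\end{proof}

In the unlimited case a numerical solution of $G=u$ and $G_u=1$ gives
$\rho\approx0.15453$ and $f(\rho)\approx1.392$, so that
$\gamma(\infty,\infty)\approx6.471$. For comparison, \cite{AA} gives
$\gamma(1,\infty)=5$ and $\gamma(2,2)\approx5.412$.

\section{Enumeration for subclasses and more general forklifts}

In this section a {\em machine} is given by two ultimately periodic sets
$S$ and $T$ of positive integers and two integers $a,b\ge0$. A push of size
$k\in S$ and {\em depth} $d\le a$ takes the top $k$ boxes of the input and
inserts them directly beneath the top $d$ boxes of the working stack. A pop
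of size $k\in T$ and depth $d\le b$ takes the $k$ boxes directly beneath
the top $d$ boxes of the working stack and puts them on the output. Loads
keep their order as before. The class $\F(s,t)$ arises when $a=b=0$ and $S$
and $T$ are initial segments. Up to complementing values, the
$(r,s)$-stack of \cite{Atk} has $S=T=\{1\}$, $a=r-1$ and $b=s-1$.

We regard a permutation as a set of boxes with two linear orders, by
position and by value (see \cite{ABF}, \cite{JO}). A property is
{\em definable} if it can be expressed in monadic second order logic, that
is, by quantifying over elements and sets of elements. Avoiding finitely
many patterns, containing a pattern exactly $k$ times, being simple and
being alternating are all definable properties.

We use the same term for words over a finite alphabet of opening and
closing letters which are well matched as parentheses. Here the elements
are the positions, and a formula may refer to their order, their letters
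and the matching relation. Alur and Madhusudan \cite{AM} proved that every
definable set of such words is accepted by a deterministic visibly
push-down automaton. It is therefore an unambiguous context free language,
and by the theorem of Chomsky and Sch\"utzenberger \cite{ChS} its
generating function is algebraic.

Rather than classify equivalent sorting procedures, we shall choose the
least one in a lexicographic order. This is a standard device of automata
theory. Braunfeld \cite{Bra} combined a choice of this kind with monadic
logic on ordinary words to enumerate geometric grid classes, and
Markstr\"om and R\"aty \cite{MR} relate small permutation classes to
regular languages by the same logic. The difficulty here is that a formula
about one procedure has to describe all the competing ones, whose matching
relations may be different, and we cannot quantify over binary relations.
Lemma \ref{VALID} overcomes this by recovering the matching relation from
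the permutation and a finite colouring of its boxes.

Encode a push of size $k$ and depth $d$ by the opening letters
$U_d^*U_d^{k-1}$, and a pop by the closing letters $D_d^*D_d^{k-1}$. The
alphabet is finite even when $S$ and $T$ are not. A {\em run} is the
encoding of a sequence of operations which starts and ends with an empty
working stack. Each run sorts exactly one permutation.

The effect on the working stack is unchanged if each letter with subscript
$d$ inserts or removes one box directly beneath the top $d$ boxes, provided
that a load is inserted deepest box first and removed top box first. With
this convention each box $e$ is inserted at some position $e^+$ of the word
and removed at a later position $e^-$. The {\em colour} of $e$ is the pair
of letters at $e^+$ and $e^-$.

Put $r=\max(a,b)+1$, and let the {\em rank} of a box be its position from
the top of the working stack. Every insertion takes place above all boxes
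of rank at least $r$, and every removal takes place above all boxes of rank
greater than $r$. This has the following consequence.
\begin{enumerate}
\item[(c)] {\em Let the opening position $i$ be matched with $j$. A box
which has rank $h\ge r$ just before $i$ stays in the working stack, with
rank greater than $h$, from just after $i$ until just before $j$. It has
rank $h$ again just after $j$.}
\end{enumerate}

\begin{lemma}\label{TRACE}
The set of runs is definable. In a run, the relation
$\{(e^+,e^-)\}$ is definable. If each box $e$ is identified with $e^+$,
then the colours and the two orders of the sorted permutation are definable.
\end{lemma}

\begin{proof}
A well matched word is a run when it is a concatenation of factors
$U_d^*U_d^{k-1}$ with $k\in S$ and $D_d^*D_d^{k-1}$ with $k\in T$, and the
stack holds at least $d$ boxes before each opening letter with subscript
$d$ and at least $d+1$ before each such closing letter. The first condition
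is definable because $S$ and $T$ are ultimately periodic. The second asks
for a bounded number of earlier opening positions which have not yet been
closed.

To follow a box, let $(i,h)$ with $1\le h\le r$ denote the box of rank $h$
just after position $i$. A box inserted at $i$ with subscript $d$ starts as
$(i,d+1)$. If letter $i+1$ has subscript $d$, then the next name of the box
$(i,h)$ is given by these rules.
\begin{itemize}
\item For an opening letter it is $(i+1,h)$ if $h\le d$, and $(i+1,h+1)$ if
$d<h<r$. If $h=r$ then by (c) it is $(j,r)$, where $j$ is matched with
$i+1$.
\item For a closing letter it is $(i+1,h)$ if $h\le d$, and $(i+1,h-1)$ if
$h>d+1$. If $h=d+1$ the box is removed at $i+1$.
\end{itemize}
A set of pairs $(i,h)$ amounts to $r$ sets of positions, so reachability
under these rules is definable. This defines $e^-$ from $e^+$, and hence
the colours.

Finally, $e$ precedes $e_1$ in the input if $e^+$ is in an earlier
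operation than $e_1^+$, or is later in the same operation. It has the
smaller value if $e^-$ is in a later operation than $e_1^-$, or is earlier
in the same operation.
\end{proof}

Call a run {\em eager} if, whenever a push is followed immediately by a
pop, the two loads have a box in common. By Lemma \ref{TRACE} this is a
definable property.

\begin{lemma}\label{EAGER}
Every sortable permutation is sorted by an eager run.
\end{lemma}

\begin{proof}
Suppose that a push is followed immediately by the pop of a disjoint load.
The popped load lies wholly above or wholly below the pushed one. So the
two operations can be performed in the opposite order, with the same result
and the same sizes, and with no increase in either depth. Each such
exchange moves a pop earlier, so the process terminates.
\end{proof}

Now take a permutation $\pi$ of length $n\ge1$ and an arbitrary assignment
$c$ of colours to its boxes, subject to two conditions which hold in every
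run: the last box of the input has a starred opening letter, and box $1$
has a starred closing letter. We build a word $w(\pi,c)$ whose positions
are formal symbols $e^+$ and $e^-$.

Cut the input just after each box with a starred opening letter, and call
the pieces {\em push loads}. Order them from first to last. Cut the
sequence $1,2,\ldots,n$ just before each box with a starred closing letter,
and call the pieces {\em pop loads}. Order them from largest to smallest.
Interleave the two lists by the rule:
\begin{enumerate}
\item[(d)] {\em A push load $P$ precedes a pop load $Q$ if and only if some
box lies both in a push load no earlier than $P$ and in a pop load no later
than $Q$.}
\end{enumerate}
The condition is preserved when $P$ is moved earlier or $Q$ later, so it
does define a linear order on the loads. Within a push load list the
symbols $e^+$ in reverse input order, and within a pop load list the
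symbols $e^-$ by increasing value. Label $e^+$ and $e^-$ with the two
letters of $c(e)$. This is $w(\pi,c)$. In it $e^+$ always precedes $e^-$,
and its order and letters are given by first order formulas about
$(\pi,c)$.

Call $c$ {\em valid} if $w(\pi,c)$ is a run in which, for every $e$, the
box inserted at the position $e^+$ is removed at the position $e^-$.

\begin{lemma}\label{VALID}
The map $c\mapsto w(\pi,c)$ is a bijection from the valid colourings of
$\pi$ to the eager runs which sort $\pi$. Validity is a definable property
of $(\pi,c)$.
\end{lemma}

\begin{proof}
If $c$ is valid, the operations of the run $w(\pi,c)$ move exactly the
loads constructed above, so this run sorts $\pi$ and has colouring $c$. If
a push load $P$ is followed immediately by a pop load $Q$, then a box
witnessing (d) must lie in both, because it is pushed before it is popped.
So the run is eager.

Conversely, let an eager run sort $\pi$, with colouring $c$. Its loads are
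those constructed from $c$. If it pushes $P$ before popping $Q$, then in
the stretch from $P$ to $Q$ some push is followed immediately by a pop, and
a box common to these two witnesses (d). On the other hand, any witness
forces $P$ to precede $Q$. So the run is $w(\pi,c)$, and $c$ is valid.

For definability we must find the matching relation of $w(\pi,c)$. For an
opening position $i$, let $\nu(i)$ be the least $j>i$, if there is one,
such that for some $m<r$:
\begin{itemize}
\item exactly $m$ boxes have $e^-\in[i,j]$ and $e^+\notin[i,j]$, and
\item exactly $m$ boxes have $e^+\in[i,j]$ and $e^-\notin[i,j]$.
\end{itemize}
As $r$ is fixed, $\nu$ is given by a first order formula about $(\pi,c)$.

Suppose that $c$ is valid and that $i$ is matched with $j_0$. Any interval
$[i,j]$ satisfying the two conditions contains equally many opening and
closing letters, so $j\ge j_0$. By (c), fewer than $r$ of the boxes present
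just before $i$ are removed during $[i,j_0]$. That interval contains
equally many opening and closing letters, so $j_0$ satisfies both
conditions. Thus $\nu(i)=j_0$.

For any $c$, if $\nu$ is a bijection from the opening positions to the
closing positions and we never have $i<i'<\nu(i)<\nu(i')$, then $w(\pi,c)$
is well matched and $\nu$ is its matching. So $c$ is valid if and only if
$\nu$ has these properties and the formulas of Lemma \ref{TRACE}, with
$\nu$ in place of the matching relation, say that $w(\pi,c)$ is a run in
which the box inserted at each $e^+$ is removed at $e^-$. A position of
$w(\pi,c)$ is a box together with a sign, and a set of positions is a pair
of sets of boxes. So all of this is a monadic second order statement about
$(\pi,c)$.
\end{proof}

\begin{theorem}\label{GENERAL}
Fix a machine $(S,T,a,b)$ and a definable property $\PP$ of permutations.
There is a deterministic push-down automaton which accepts exactly one run
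for each sortable permutation with property $\PP$, and accepts nothing
else. The generating function of these permutations is algebraic.
\end{theorem}

\begin{proof}
The empty permutation may be dealt with separately. Order the finite set of
colours, and compare two colourings of a permutation at the first input
position where they differ. A colouring is a fixed number of sets of boxes,
so we may quantify over colourings. By Lemma \ref{VALID} the statement
\begin{center}
``$\pi$ has property $\PP$, and $c$ is the least valid colouring of $\pi$''
\end{center}
is therefore definable. By Lemma \ref{TRACE}, the set of eager runs whose
permutation and colouring satisfy this statement is a definable set of
words. By Lemmas \ref{EAGER} and \ref{VALID} it contains exactly one run,
of length $2n$, for each sortable permutation of length $n$ with property
$\PP$. The results quoted from \cite{AM} and \cite{ChS} complete the proof.
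\end{proof}

\begin{corollary}\label{SUB}
For all $1\le s,t\le\infty$, every finitely based subclass of $\F(s,t)$ has
an algebraic generating function, and so does the set of simple
permutations in such a subclass. The permutations sortable by any
$(r,s)$-stack also have an algebraic generating function.
\end{corollary}

Brignall, Huczynska and Vatter \cite{BHV} proved results of this type for
classes with only finitely many simple permutations. They do not apply
here, since $\F(2,2)$ already contains the increasing oscillations, which
are the products $h_w$ of the alternating words $w$.

The words ``finitely based'' cannot be dropped from Corollary \ref{SUB}
when $s,t\ge3$. For each $k\ge4$ take a prime frame with $k$ cells, of
sizes $2,1,\ldots,1,2$, whose cuts belong alternately to $A$ and $B$. Its
product lies in $\F(3,3)$. Two levels give an inversion exactly when they
share a block in just one of $A$ and $B$, so the inversion graph is a path
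with two leaves attached at each end. None of these trees is an induced
subgraph of another, and we obtain a familiar infinite antichain (compare
\cite{AMR}), with one member of each length from six onwards. Forbidding
two different subsets of it gives subclasses whose counts differ at the
first length where the subsets differ. So there are uncountably many
generating functions of subclasses, and only countably many of them can be
algebraic.

Finally, Albert and Atkinson observed that $\gamma(2,2)>\gamma(1,\infty)$.
Theorem \ref{SYSTEM} gives explicit equations for all the growth rates, and
it is natural to ask whether their observation is the first case of a
general rule.

\begin{question}
Is $\gamma(s+1,s+1)>\gamma(s,\infty)$ for every positive integer $s$?
\end{question}

\end{document}
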